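# Exponential quenching of quantum noise in atomic tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser pulse can load a single atom from a Bose-Einstein condensate into a tweezer trap, with an error caused by the Bogoliubov modes. The known quenching of this error by interference needs tuned collisions, was evaluated at second order in the coupling, and leaves a remainder that falls as the inverse square of the pulse length. We prove that a chirped pulse of time constant $\tau$, swept over a finite range $\pm\Lambda$, fails with probability at most $2\exp[-(1-\epsilon)\Lambda\min(\pi\tau,\hbar/k_BT)]$. The bound holds to all orders in the coupling to the modes, for untuned collisions, and without a gap in the condensate spectrum. The number $\epsilon$ is explicit and tends to zero for weak, long pulses. An exponential law, up to a logarithm, also holds for pulses of strictly finite duration.

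---

Neutral atoms held one by one in optical tweezers are a leading platform for quantum simulation and computation [1]. These applications start from a register in which each trap holds exactly one atom, ideally in its motional ground state. A Bose-Einstein condensate is an attractive source of such atoms, because it carries almost no entropy.

An atom can be taken from the condensate by tunneling [2], or by driving a transition to a tightly trapped internal state while collisions block the transfer of a second atom [3,4]. These proposals largely leave the condensate excitations aside. Recati *et al.* [5] found that the laser and collisional couplings to long-wavelength phonons can cancel. Zippilli *et al.* [6] calculated the loading error of a resonant square pulse to second order in both couplings. They showed that the cancellation lowers the error when the interspecies and intraspecies collision strengths satisfy $g_{ab}\simeq g_b$. The remaining error decreases as the inverse square of the pulse length.

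Frequency sweeps offer another route. In semiconductor quantum dots, following the lower dressed state is known to suppress phonon emission [7], and such driven spin-boson problems have been treated numerically beyond weak coupling [8]. At $T=0$ the dissipative Landau-Zener probability is known exactly [9]. That formula needs an unbounded linear sweep with the coupling always on, which in tweezers would load further atoms. Exponential adiabatic estimates are classical when the total Hamiltonian has a gap [10]. Without a gap the general adiabatic theorem gives no rate [11], and for a two-level system in a boson field there are asymptotic results at small coupling [12]. For lattice fermions coupled to an empty auxiliary bath, Yu *et al.* [13] obtained superpolynomial accuracy, using in their last stage the gap of the system alone.

Here we prove that a bounded sweep suppresses the loading error exponentially in the pulse length, down to a Boltzmann factor. To our knowledge this is the first such bound for a pulse of finite sweep range that holds to all orders in the coupling to a gapless boson reservoir, at zero or finite temperature. The proof deforms time into the complex plane, as in Ref. [10] and, for thermal states of fermions, in Ref. [14]. The new step is to let the path descend steadily. The resulting damping controls the unbounded couplings, and Hölder's inequality then reduces the dynamics to an equilibrium partition function.

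We use the model of Ref. [6], with $\hbar=1$. The condensate has wave function $\phi_b$, and the ground state of the tweezers has wave function $\phi_a$. For Rabi frequencies and detunings well below the blockade shift $\omega_{\rm gap}$, the tweezers have two states, $|0\rangle$ and $|1\rangle$. We set $\sigma=|0\rangle\langle1|$ and $N=\sigma^\dagger\sigma=(1+\sigma_z)/2$. The condensate field is $\psi_b=\phi_b+\sum_q(u_qb_q-v_qb_q^\dagger)$, with real mode functions and $H_b=\sum_q\omega_qb_q^\dagger b_q$, $\omega_q>0$. For a real vector $g$ we write $b(g)=\sum_qg_qb_q$. The Hamiltonian is

$$
\begin{aligned}
H(t)&=H_b+N\Big[\sum_q\omega_qd_q(b_q+b_q^\dagger)-\Delta(t)\Big]+\frac12\big[\Omega(t)\sigma^\dagger A+{\rm H.c.}\big],\\
A&=1+b(U)-b^\dagger(V).
\end{aligned}\tag{1}
$$

Here $\Omega$ is the effective Rabi frequency and $\Delta$ is the detuning, including mean-field shifts. For a standing wave with wave vector $\mathbf k_L$,

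$$
U_q=\frac{\int\cos(\mathbf k_L\cdot\mathbf r)\,\phi_au_q}{\int\cos(\mathbf k_L\cdot\mathbf r)\,\phi_a\phi_b},\qquad
\omega_qd_q=g_{ab}\int|\phi_a|^2\phi_b\,(u_q-v_q),
$$

and $V_q$ is defined like $U_q$ with $v_q$ in place of $u_q$. The couplings of Ref. [6] are $\alpha_{x,y}=\Omega(U\mp V)/2$ and $\alpha_z=\omega d/2$. Collisions enter with the projector $N$, since they are absent in an empty trap. Reference [6] writes $\sigma_z/2$ instead, which gives the same loading error at second order.

The initial state is $|0\rangle\langle0|\otimes e^{-\beta H_b}/Z$, with $\beta=1/k_BT$, and $P$ is the probability of finding one atom in the tweezers after the pulse. The number of modes is finite but arbitrary. It enters our bounds only through sums that converge for an infinite three-dimensional condensate. We need the quantities

$$
\begin{aligned}
\kappa&=e^{-\sum_qd_q^2/2},\qquad r=\kappa\Big(1+\sum_qd_qV_q\Big),\qquad E_p=\sum_q\omega_qd_q^2,\\
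s&=\frac{2s_d}{\kappa}+\frac{s_U+s_V}{|r|},\qquad s_g^2=\sum_q\frac{g_q^2}{\omega_q}.
\end{aligned}\tag{2}
$$

The factor $r$ renormalizes the Rabi frequency, $E_p$ shifts the resonance, and $s^2$ is a static susceptibility with the dimension of time. We assume $r\neq0$, which excludes at most one value of $g_{ab}$.

We consider pulses of the form

$$
\Omega(t)=\frac{\Lambda\sin\vartheta-i\dot\vartheta}{r},\qquad \Delta(t)=-\Lambda\cos\vartheta-E_p, \tag{3}
$$

where $\Lambda>0$ and $\vartheta(t)$ rises from $0$ to $\pi$. The term in $\dot\vartheta$ is the counterdiabatic field [15]. The choice $\tan(\vartheta/2)=e^{t/\tau}$ gives the Allen-Eberly pulse [16],

$$
\Omega(t)=\frac{\zeta}{r}\,{\rm sech}\frac t\tau,\qquad \Delta(t)=\Lambda\tanh\frac t\tau-E_p,\qquad \zeta=\Lambda-\frac i\tau . \tag{4}
$$

Our main result is that, for this pulse and the exact dynamics of Eq. (1),

$$
\boxed{\;1-P\le2\exp\!\big[-(1-4.2\,\lambda^{1/4})\,\Lambda\tau_*\big],\qquad \tau_*=\min(\pi\tau,\beta),\quad\lambda=\frac{|\zeta|^2s^2}{\Lambda}.\;}\tag{5}
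$$

For $\Lambda\tau\ge1$ one has $\lambda\le2\Lambda s^2$. However strong the collisions are, a small enough $\Lambda$ therefore gives exponential suppression. The lowest mode frequency does not appear.

We derive Eq. (5) in four steps. The first is a change of frame. Let $D=\exp[b^\dagger(d)-b(d)]$. The polaron transformation $(1-N)+ND$ [17] changes neither $N$ nor the initial state. It turns Eq. (1) into

$$
H_b+\Lambda N\cos\vartheta+\tfrac12\big[r\Omega\,\sigma^\dagger B+{\rm H.c.}\big],\qquad B=DA/r .
$$

For $B=1$ the spin part is $\frac\Lambda2(\sigma_z\cos\vartheta+\sigma_x\sin\vartheta)+\frac12\dot\vartheta\sigma_y$, up to a scalar. In the frame rotating with $R=e^{-i\vartheta\sigma_y/2}$ the Hamiltonian is therefore $H_0+W(t)$, again up to a scalar, with

$$
\begin{aligned}
H_0&=H_b+\Lambda N,\qquad W(t)=m(t)(B-1)+{\rm H.c.},\\
m(t)&=\tfrac14(\Lambda\sin\vartheta-i\dot\vartheta)(\sigma_x\cos\vartheta+\sigma_z\sin\vartheta+i\sigma_y).
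\end{aligned}\tag{6}
$$

At the end of the pulse $R$ exchanges the two spin states, so in this frame loading fails when $N=1$. With $S$ the propagator and $\|X\|_p=({\rm Tr}|X|^p)^{1/p}$,

$$
1-P=Z^{-1}\big\|N\,S\,e^{-\beta H_0/2}(1-N)\big\|_2^2 . \tag{7}
$$

The second step is to bound the noise operator $B-1$ by static quantities. We use $Db^\dagger(V)=[b^\dagger(V)-\sum_qd_qV_q]D$ and $D=\kappa\,e^{b^\dagger(d)}e^{-b(d)}$. Writing $D/\kappa-1$ as the integral of a derivative gives

$$
B-1=b^\dagger(d)F-Fb(d)+\frac{Db(U)-b^\dagger(V)D}{r},\qquad F=\int_0^1\!dx\,e^{xb^\dagger(d)}e^{-xb(d)} .
$$

The integrand of $F$ is $\kappa^{-x^2}$ times a unitary, so $\|F\|\le1/\kappa$. Define

$$
Q=\frac1s\left[\frac{2\,b^\dagger(d)b(d)}{\kappa s_d}+\frac{b^\dagger(U)b(U)}{|r|s_U}+\frac{b^\dagger(V)b(V)}{|r|s_V}\right],
$$

omitting any term whose vector vanishes. For a normalized state $\psi$ and any $2\times2$ matrix $m$, the Cauchy-Schwarz inequality gives

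$$
|\langle m(B-1)\rangle|\le\|m\|\left[\frac{2\|b(d)\psi\|}{\kappa}+\frac{\|b(U)\psi\|+\|b(V)\psi\|}{|r|}\right]\le\|m\|\,s\,\langle Q\rangle^{1/2}.
$$

Hence, for every $x>0$,

$$
m(B-1)+{\rm H.c.}\le xQ+s^2\|m\|^2/x . \tag{8}
$$

The operator $Q$ conserves the number of quasiparticles. Its one-particle matrix $\mathsf Q\ge0$ satisfies ${\rm Tr}(\mathsf Q\,\omega^{-1})=1$, where $\omega={\rm diag}(\omega_q)$. It follows that $\mathsf Q\le\omega$, so that $h=\omega-\eta\mathsf Q\ge(1-\eta)\omega$ for $0<\eta<1$. Therefore

$$
\frac{d}{d\eta}\ln{\rm Tr}\,e^{-\beta(H_b-\eta Q)}=\beta\,{\rm Tr}\big[\mathsf Q\,(e^{\beta h}-1)^{-1}\big]\le{\rm Tr}(\mathsf Qh^{-1})\le\frac1{1-\eta}.
$$

Integrating over $\eta$ and including the two spin states, we obtain

$$
{\rm Tr}\,e^{-\beta(H_0-\eta Q)}\le\frac{2Z}{1-\eta}. \tag{9}
$$

Subtracting $\eta Q$ thus costs a factor that does not grow with the size of the condensate.

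The third step is the deformation of the time path. We first restrict the dynamics to states with at most $n_{\max}$ quasiparticles, so that all operators are matrices. The corresponding projector commutes with $H_0$ and $Q$, so Eqs. (8) and (9) remain valid. The restriction can be removed at the end. Indeed, with $N_b=\sum_qb_q^\dagger b_q$, both $\|W\psi\|/\|(N_b+1)^{1/2}\psi\|$ and $d\ln\langle N_b+1\rangle/dt$ are bounded by a constant times the integrable function $|\Omega(t)|$. Duhamel's formula and dominated convergence then show that Eq. (7) is recovered as $n_{\max}\to\infty$.

Let $0<y_2<y_1\le\beta/2$. Suppose that $m$ is analytic in the strip $|{\rm Im}\,z|\le y_1$ and decays there at least exponentially as ${\rm Re}\,z\to\pm\infty$. The analytic continuation of the coupling is $W(z)=m(z)(B-1)+m(\bar z)^\dagger(B^\dagger-1)$. Take a path $\Gamma$, parametrized as $z(u)$, that runs from $-\infty+iy_1$ to $+\infty+iy_2$. Its height $y={\rm Im}\,z$ must obey $y'<0$, where the prime denotes $d/du$.

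The propagator depends only on the end points of the path. We may therefore replace the real axis by a vertical ascent, the path $\Gamma$, and a vertical descent. On the vertical parts $W\to0$, which gives

$$
S=e^{-y_2H_0}\,S_\Gamma\,e^{y_1H_0}, \tag{10}
$$

up to terms that vanish as the end points recede. Along $\Gamma$ the generator is $-iz'[H_0+W(z)]$. Its Hermitian part is

$$
L=-|y'|H_0+\big[m_\Gamma(B-1)+{\rm H.c.}\big],\qquad m_\Gamma=\frac{z'\,m(z)-\bar z'\,m(\bar z)}{2i}.
$$

Equation (8) with $x=\eta|y'|$ yields

$$
L\le-|y'|(H_0-\eta Q)+c(u),\qquad c(u)=\frac{s^2\|m_\Gamma\|^2}{\eta|y'|}.
$$

Now divide $\Gamma$ into steps $du$. Up to $O(du^2)$, the propagator of one step is a unitary times $e^{L\,du}$. Since ${\rm Tr}\,e^X$ increases with $X$, Eq. (9) gives

$$
\|e^{L\,du}\|_{p}\le e^{c\,du}\left(\frac{2Z}{1-\eta}\right)^{|y'|du/\beta},\qquad p=\frac{\beta}{|y'|\,du}.
$$

Hölder's inequality [18] states that $\|X_1\cdots X_n\|_p\le\prod_j\|X_j\|_{p_j}$ when $1/p=\sum_j1/p_j\le1$. Applying it to the steps and letting $du\to0$, we find

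$$
\|S_\Gamma\|_{\beta/(y_1-y_2)}\le e^{s^2J/\eta}\left(\frac{2Z}{1-\eta}\right)^{(y_1-y_2)/\beta},\qquad J=\int_\Gamma\frac{\|m_\Gamma\|^2}{|y'|}\,du .
$$

When Eq. (10) is inserted into Eq. (7), two further factors appear. Their norms are

$$
\begin{aligned}
\|Ne^{-y_2H_0}\|_{\beta/y_2}&\le e^{-\Lambda y_2}Z^{y_2/\beta},\\
\|e^{-(\beta/2-y_1)H_0}(1-N)\|_{\beta/(\beta/2-y_1)}&\le Z^{1/2-y_1/\beta}.
\end{aligned}
$$

The three reciprocal indices add up to $1/2$, so Hölder's inequality applies once more. All powers of $Z$ cancel, and

$$
1-P\le\left(\frac2{1-\eta}\right)^{2(y_1-y_2)/\beta}\exp\left(-2\Lambda y_2+\frac{2s^2J}{\eta}\right). \tag{11}
$$

The last step is to choose $\Gamma$ for the pulse (4), which is analytic for $|{\rm Im}\,z|<\pi\tau/2$. Write $\vartheta(z)=\varphi+i\chi$, $w=\sinh\chi$ and $\gamma=y/\tau$. From

$$
e^{z/\tau}=\tan\frac\vartheta2=\frac{\sin\varphi+i\sinh\chi}{\cos\varphi+\cosh\chi}
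$$

we obtain $w=\tan\gamma\,\sin\varphi$. We use $\varphi\in(0,\pi)$ as the path parameter and let $\gamma$ decrease linearly from $\gamma_1$ to $\gamma_2=\gamma_1-\delta$. Then $|y'|=\tau\delta/\pi$.

Since $\dot\vartheta=\sin\vartheta/\tau$, Eq. (6) gives $m\,dz=\frac{\zeta\tau}4\,d(\sigma_x\sin\vartheta-\sigma_z\cos\vartheta+i\sigma_y\vartheta)$. Hence

$$
m_\Gamma=\frac{\zeta\tau}{4}\big(\sigma_x\,w\cos\varphi+\sigma_z\,w\sin\varphi+i\sigma_y\,\chi\big)' .
$$

For real coefficients, the norm of $c_1\sigma_x+c_3\sigma_z+ic_2\sigma_y$ is $(c_1^2+c_3^2)^{1/2}+|c_2|$. Using $|\chi'|\le|w'|$, we find

$$
\|m_\Gamma\|^2\le\frac{|\zeta|^2\tau^2}{16}\Big(\sqrt{w'^2+w^2}+|w'|\Big)^2\le\frac{|\zeta|^2\tau^2}{16}\,(4w'^2+2w^2).
$$

With $\xi=\tan\gamma$, an integration by parts shows that $\int_0^\pi(4w'^2+2w^2)\,d\varphi=\int_0^\pi(6\xi^2+4\xi'^2)\sin^2\!\varphi\,d\varphi$. The bounds $\xi\le\tan\gamma_1$ and $|\xi'|\le\delta/(\pi\cos^2\gamma_1)$ then give $J\le|\zeta|^2\tau G$, and Eq. (11) becomes

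$$
1-P\le\left(\frac2{1-\eta}\right)^{2\tau\delta/\beta}e^{-2\Lambda\tau(\gamma_2-\lambda G/\eta)},\qquad G=\frac{3\pi^2\tan^2\gamma_1}{16\,\delta}+\frac{\delta}{8\cos^4\gamma_1}. \tag{12}
$$

This holds for all $0<\gamma_2<\gamma_1<\pi/2$ with $2\gamma_1\tau\le\beta$.

Equation (5) is trivial unless $0<4.2\lambda^{1/4}<1$, in which case $k=(6\lambda)^{1/4}<1/2$. Choose $\eta=1/2$, $2\gamma_1\tau=(1-k)\tau_*$ and $2\gamma_2\tau=(1-2k)\tau_*$. Then $\cos\gamma_1\ge k$ and $\tan\gamma_1\le\gamma_1/k$, so $\tau G\le\tau_*/k^3$. The prefactor in Eq. (12) is at most $4^k\le2$. The exponent is at most

$$
-\Lambda\tau_*\,(1-2k-4\lambda/k^3)=-\Lambda\tau_*\,(1-8k/3).
$$

Since $\frac83\,6^{1/4}<4.2$, this proves Eq. (5).

For moderate $\lambda$ it is better to use Eq. (12) directly. At $T=0$ we may let $\eta\to1$, and the choice $\gamma_1=3/4$, $\gamma_2=1/2$ gives

$$
1-P\le\exp[-(1-13.1\,\lambda)\Lambda\tau]. \tag{13}
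$$

We now show that the infinite tails of the pulse are not essential. Take $\tan(\vartheta/2)=\exp[\sinh(t/\tau)]$ in Eq. (3), with $\Lambda\tau\ge1$. The functions $\sin\vartheta={\rm sech}[\sinh(z/\tau)]$ and $\cos\vartheta=-\tanh[\sinh(z/\tau)]$ have no poles for $|{\rm Im}\,z|<\pi\tau/2$, and $m$ decays doubly exponentially. In the strip $|{\rm Im}\,z|\le\pi\tau/4$ we therefore have

$$
\|m\|+\tau\|\partial_zm\|\le C\Lambda\,{\rm sech}^2({\rm Re}\,z/\tau),
$$

with a numerical constant $C$. Choose the path $z=t+iy_1[3-\tanh(t/\tau)]/4$ with $y_1=\min(\pi\tau/4,\beta/2)$, so that $y_2=y_1/2$. Then $\|m_\Gamma\|\le5C\Lambda|y'|$ and $J\le25C^2\Lambda^2y_1/2$. For $\Lambda s^2\le1/(100C^2)$, Eq. (11) with $\eta=1/2$ gives $1-P\le2e^{-\Lambda y_1/2}$.

Next switch the laser off for $|t|>t_0$, where $\sinh(t_0/\tau)=\Lambda\tau$. By Duhamel's formula, $\sqrt{1-P}$ changes by at most

$$
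\frac12\int_{|t|>t_0}|\Omega(t)|\,\langle A^\dagger A+AA^\dagger\rangle_t^{1/2}\,dt,
$$

where the average is taken in the truncated evolution. The state is stationary before $-t_0$. Afterwards the Heisenberg equations

$$
i\dot b_q=\omega_qb_q+\omega_qd_qN+\tfrac12(\Omega^*U_q\sigma-\Omega V_q\sigma^\dagger)
$$

have bounded sources, so the square root grows at most linearly in $t+t_0$. Its coefficients depend on the reservoir only through $\sum_q(U_q^2+V_q^2)(2n_q+1)$ and $\sum_q\omega_q^2d_q^2$, with $n_q$ the thermal occupation. The change is thus bounded by $e^{-\Lambda\tau}$ times a polynomial in $\tau$. In terms of the total duration $\tau_p=2\tau\,{\rm arsinh}(\Lambda\tau)$,

$$
1-P\le C_1\exp\left[-c_1\min\left(\frac{\Lambda\tau_p}{\ln\Lambda\tau_p},\ \beta\Lambda\right)\right], \tag{14}
$$

where $c_1>0$ is a numerical constant and $C_1$ does not depend on $\tau_p$.

To connect these results with the interference of Refs. [5,6], we evaluate the error of the pulse (4) at second order, in the spirit of Refs. [6,19]. To first order,

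$$
B-1=\sum_q\big[X_q(b_q+b_q^\dagger)+Y_q(b_q-b_q^\dagger)\big],\qquad X=\frac{U-V}2,\quad Y=\frac{U+V}2-d .
$$

The quenching condition of Ref. [6] is $Y_q=0$. Equation (6) gives

$$
\langle1|W|0\rangle=\frac{\sin\vartheta}2\sum_q\Big[X_q\Big(\Lambda\cos\vartheta-\frac i\tau\Big)(b_q+b_q^\dagger)+Y_q\Big(\Lambda-\frac{i\cos\vartheta}\tau\Big)(b_q-b_q^\dagger)\Big].
$$

We have $\int e^{i\nu t}\sin\vartheta\,dt=\pi\tau\,{\rm sech}(\pi\nu\tau/2)$, and an extra factor $\cos\vartheta$ multiplies this integral by $-i\nu\tau$. With $\nu_\pm=\Lambda\pm\omega_q$, the second-order error is

$$
g=\frac{\pi^2}4\sum_{q,\pm}\Big(n_q+\frac{1\pm1}2\Big)\frac{X_q^2(1+\Lambda\nu_\pm\tau^2)^2+Y_q^2\omega_q^2\tau^2}{\cosh^2(\pi\nu_\pm\tau/2)}. \tag{15}
$$

Interference removes the term in $Y_q$, whereas the chirp suppresses both terms. For a gapless continuum, the softest modes contribute $e^{-\pi\Lambda\tau}$ and the modes near $\omega_q=\Lambda$ contribute $e^{-\beta\Lambda}$, up to powers. These are the two exponents of Eq. (5) at $\lambda\to0$. All higher orders together can therefore lower the exponent by at most the fraction $4.2\lambda^{1/4}$.

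As an example, consider an infinite uniform condensate of density $n$, scattering length $a_b$ and chemical potential $\mu=g_bn$, with Gaussian tweezers of width $l=(M\omega_a)^{-1/2}$. Here $\omega_k^2=\varepsilon_k(\varepsilon_k+2\mu)$ and $(u_k\pm v_k)^2=(\omega_k/\varepsilon_k)^{\pm1}$, with $\varepsilon_k=k^2/2M$ [20]. For $\mathcal N$ atoms and a laser that is uniform over the tweezers,

$$
(U_k,V_k)=\frac{(u_k,v_k)}{\sqrt{\mathcal N}}\,e^{-k^2l^2/2},\qquad d_k=\frac{g_{ab}n\,(u_k-v_k)}{\omega_k\sqrt{\mathcal N}}\,e^{-k^2l^2/4}.
$$

Put $x^2=\varepsilon_k/2\mu$ and $\rho=(na_b^3/\pi)^{1/2}$, so that $\mathcal N^{-1}\sum_k\to32\rho\int x^2dx$. We drop the Gaussian factors in $d$ and $V$, and use $u_k\le u_k+v_k$ in $U$. This gives

$$
\sum_kd_k^2\le8\rho\frac{g_{ab}^2}{g_b^2},\qquad \mu s_d^2\le\pi\rho\frac{g_{ab}^2}{g_b^2},\qquad\mu s_V^2\le(8-2\pi)\rho,\qquad\mu s_U^2\le\frac{2a_b}{\sqrt\pi\,l},
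$$

and $r\ge\kappa$ for $g_{ab}\ge0$. Thus $s$ is finite although the spectrum has no gap.

Take the $^{87}$Rb values of Ref. [6], namely $n=2\times10^{21}\,{\rm m^{-3}}$, $\omega_a=2\pi\times1$ MHz and $g_{ab}=g_b$, together with $a_b=5.3$ nm. Then $\mu\simeq2\pi\times15.5$ kHz, $\rho\simeq0.01$ and $s^2<1.7/\mu$. For $\Lambda=2\pi\times0.3$ kHz and $\Lambda\tau\ge3$, Eq. (13) guarantees $1-P\le e^{-\Lambda\tau/2}$ at $T=0$. This sweep is far below $\omega_{\rm gap}\simeq2\pi\times0.2$ MHz.

Our constants are conservative. For this condensate the bound is informative only when $\Lambda/2\pi$ is below about 1 kHz and $k_BT\ll\Lambda$. It says nothing at the temperature of 300 nK considered in Ref. [6]. Outside this range we can offer only the second-order result (15), which we now compare with that of Ref. [6].

At low frequency, $\sum_kX_k^2\,\delta(\omega-\omega_k)=\rho\omega^3/2\mu^4$. For long pulses, Eq. (15) then gives

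$$
g\simeq\frac{3\rho}{\pi^2}\frac{\Lambda^4}{\mu^4}\,e^{-\pi\Lambda\tau}\quad(T=0),\qquad\qquad g\simeq\frac{\pi\rho\,k_BT}{6\mu^4\tau^3}\quad(T>0,\ \Lambda=0,\ g_{ab}=g_b).
$$

Both decay faster than the residual error of a square pulse of length $\tau_0$, which is of order $\rho(\pi/\mu\tau_0)^2$, or $10^{-4}$ for $\tau_0=0.29$ ms. A pulse (4) with $\tau=0.1$ ms has a similar width at half maximum. It gives $g<10^{-8}$ at $T=0$ with $\Lambda=2\pi\times5$ kHz, and $g\simeq2\times10^{-6}$ at 300 nK with $\Lambda=0$.

In conclusion, a bounded chirp turns the power-law error of single-atom loading into an exponential one, until the thermal limit $\pi\tau=\beta$ is reached. The suppression holds to all orders and requires neither tuned collisions nor resolved condensate modes. It concerns the one-atom state needed to initialize a register, and does not extend to superpositions of zero and one atom. Like Ref. [6], it rests on the two-level and Bogoliubov approximations in Eq. (1). The estimate (11) uses the reservoir only through Eqs. (8) and (9), so the method should also apply to other driven impurities, such as quantum dots coupled to phonons.

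---

[1] A. M. Kaufman and K.-K. Ni, Nat. Phys. **17**, 1324 (2021).

[2] R. B. Diener, B. Wu, M. G. Raizen, and Q. Niu, Phys. Rev. Lett. **89**, 070401 (2002).

[3] P. Rabl, A. J. Daley, P. O. Fedichev, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **91**, 110403 (2003).

[4] B. Mohring, M. Bienert, F. Haug, G. Morigi, W. P. Schleich, and M. G. Raizen, Phys. Rev. A **71**, 053601 (2005).

[5] A. Recati, P. O. Fedichev, W. Zwerger, J. von Delft, and P. Zoller, Phys. Rev. Lett. **94**, 040404 (2005).

[6] S. Zippilli, B. Mohring, E. Lutz, G. Morigi, and W. Schleich, *Quantum-noise quenching in atomic tweezers*, arXiv:1011.1114.

[7] S. Lüker *et al.*, Phys. Rev. B **85**, 121302(R) (2012); T. Kaldewey *et al.*, arXiv:1701.01304.

[8] P. Nalbach and M. Thorwart, Phys. Rev. Lett. **103**, 220401 (2009); S. Meredith *et al.*, arXiv:2604.19621.

[9] M. Wubs, K. Saito, S. Kohler, P. Hänggi, and Y. Kayanuma, Phys. Rev. Lett. **97**, 200404 (2006); K. Saito *et al.*, Phys. Rev. B **75**, 214308 (2007).

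[10] A. M. Dykhne, Sov. Phys. JETP **14**, 941 (1962); A. Joye and C.-E. Pfister, arXiv:math-ph/9807031.

[11] J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).

[12] A. Joye, M. Merkli, and D. Spehner, arXiv:2001.10097.

[13] X.-H. Yu, Z. Chen, and L. Lin, arXiv:2609.40328.

[14] R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, arXiv:2211.16836.

[15] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).

[16] L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, New York, 1975).

[17] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[18] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 2.

[19] R. Alicki *et al.*, Phys. Rev. A **70**, 010501(R) (2004).

[20] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation* (Oxford University Press, Oxford, 2003).
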